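\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{prop}[theor]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Green's Mapping and Uniformly Perfect Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By Fatou's theorem a bounded analytic function $\varphi$ on the unit disc has radial limits almost everywhere. It may approach them along very long curves: in 1955 Rudin \cite{rudin} gave an example with
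$$\int_0^1|\varphi'(r\zeta)|\,dr=\infty\quad\text{for almost every }\zeta\in\bT .$$
In 1993 Bourgain \cite{bourgain} showed that this integral is nevertheless always finite for some $\zeta$. For mapping functions one asks for one more derivative:
\begin{equation}\label{RV}
\int_0^1|\varphi''(r\zeta)|\,dr<\infty\quad\text{for at least one }\zeta\in\bT .
\end{equation}
We prove \eqref{RV} for the Green's mapping of every domain with uniformly perfect boundary, and we say where $\zeta$ is to be found.

\subsection{Conformal Maps and Covering Maps}

Anderson \cite{anderson} conjectured in 1971 that every univalent $\varphi$ satisfies \eqref{RV}. Jones and M\"uller \cite{jm97} proved this by applying Bourgain's theorem to the Bloch function $\log|\varphi'|$ on a sequence of Lipschitz subdomains. Their argument also applies to the universal covering map of a domain with uniformly perfect boundary, where $\log|\varphi'|$ is still a Bloch function. They treated general covering maps in \cite{jm99}. For the special class of uniformly wiggly domains, M\"uller \cite{wiggly} gave an elementary proof. The underlying variational estimates have since been extended to higher dimensions and to Lipschitz domains \cite{mh,mr,fromherz}.

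\subsection{Green's mapping}

Let $\Omega\subset\overline\bC$ be a domain whose complement $E$ is not polar. Fix $z_0\in\Omega$, and let $g$ be Green's function and $\omega$ harmonic measure, both with pole $z_0$. The complex Green function $G=e^{-g-i\tilde g}$ is univalent near $z_0$. Its inverse continues along each radius of $\bD$ until the image reaches a critical point of $g$ or the boundary of $\Omega$. This produces a radially slit domain $H\subset\bD$ and a conformal map
$$T:H\to\tilde\Omega\subset\Omega ,$$
called \emph{Green's mapping} \cite{aj}. The image $\gamma_\psi$ of the radius in the direction $e^{i\pi\psi}$ is a gradient line of $g$, called a \emph{central arc}. We call $\psi$ and $\gamma_\psi$ \emph{good} if the whole radius lies in $H$ and
\begin{equation}\label{good}
\int_{r_0}^1|T''(re^{i\pi\psi})|\,dr<\infty\quad\text{for some } r_0<1 .
\end{equation}
One may take $r_0=0$ unless the arc contains $\infty$.

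Binder's conjecture, dating from 1999, asserts that a good direction exists; see \cite{bmy}. The Bloch function method does not apply, because $T'$ blows up at the tip of every slit of $H$. Binder, M\"uller and Yuditskii \cite{bmy} confirmed the conjecture when $E$ is the Julia set of $z^2-\lambda$ with $\lambda>2+\sqrt2$ and $z_0=\infty$. Using the self-similarity of $H$, they found good directions of Hausdorff dimension $1$. They record the conjecture as open already for uniformly perfect subsets of the real line.

\subsection{Main Result}

The set $E$ is \emph{uniformly perfect} if the annuli in $\Omega$ that separate $E$ have bounded moduli. This is the same as uniform perfectness of $\partial\Omega$, and it is M\"obius invariant. By Pommerenke's theorem \cite{pom} it holds if and only if, for some $\kappa>0$,
\begin{equation}\label{cdc}
\capa\big(E\cap\overline B(x,r)\big)\ge\kappa r
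\end{equation}
for all finite $x\in E$ and $0<r\le\operatorname{diam}E$. Here $\operatorname{diam}E=\infty$ if $\infty\in E$.

\begin{theor}[Main Theorem]\label{main}
Let $E$ be uniformly perfect and let $z_0\in\Omega$.
\begin{enumerate}
\item Let $D$ be a disc of the Riemann sphere with $z_0\in D\subset\Omega$, and let $x\ne\infty$ be a point of $E\cap\partial D$. Then a good arc runs inside $D$ from $z_0$ to $x$. In particular, Binder's conjecture holds for $\Omega$.
\item If $\Omega\subset\bC$ and $x$ is a point of $E$ nearest to $z_0$, then some central arc $\gamma_\psi$ lands at $x$ and satisfies
\begin{equation}\label{bound}
\int_0^1|T''(re^{i\pi\psi})|\,dr\le C\,|x-z_0| ,
\end{equation}
where $C$ depends only on $\kappa$.
\end{enumerate}
Conversely, if $\Omega\subset\bC$ has non-polar complement and the conclusion of part 2 holds for all poles with one constant $C$, then $E$ is uniformly perfect.
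\end{theor}

For simply connected $\Omega\subset\bC$ one has $\kappa=1/4$. So the theorem contains a new proof of Anderson's conjecture, with an explicit radius and without Bourgain's theorem. If $E\subset\bR$ and $z_0$ is a non-real point, then $D$ may be a half-plane, and \emph{every} point of $E$ is the landing point of a good arc.

The next two theorems concern the number of good directions.

\begin{theor}\label{ae}
Let $E$ be uniformly perfect. Almost every direction is good in each of the following cases.
\begin{enumerate}
\item $E\subset\bR$ and $z_0=\infty$.
\item $\displaystyle\limsup_{r\to0}\frac{\log\omega(B(x,r))}{\log r}<1$ for $\omega$-almost every $x$.
\end{enumerate}
\end{theor}

\begin{theor}\label{inf}
If $E$ is uniformly perfect, then for every pole the good arcs land at infinitely many different points.
\end{theor}

\begin{cor}\label{julia}
Let $\Omega$ be a Fatou component of a rational map of degree at least $2$. For every pole, Green's mapping has infinitely many good directions. If $\Omega$ is the basin of infinity of a polynomial with disconnected Julia set and $z_0=\infty$, then almost every direction is good.
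\end{cor}

The last statement includes $z^2-\lambda$ for all $\lambda>2$, with full measure in place of full dimension.

\paragraph{Remark:} The proof of part 1 of Theorem \ref{main} uses \eqref{cdc} only at the point $x$. We claim nothing about domains that have no such point. We also leave open whether the good directions have Hausdorff dimension $1$ for every uniformly perfect set.

\subsection{Structure of the paper}

In Section 2 we move $(D,z_0,x)$ to $(\bD,0,1)$ and write $G(e^{iw})=e^{iF(w)}$. In the upper half-plane $\bC_+$,
$$\Im F>0\qquad\text{and}\qquad p:=\Re F'\ge\tfrac12 .$$
The positivity of $p$ is a fact of Gauss--Lucas type, going back to Walsh \cite{walsh}; compare J\o rgensen \cite{jorgensen}. We need the constant $\frac12$ as well, since it keeps our arc far enough from the critical points of $g$. The arc corresponds to a level curve $\Gamma$ of $\Re F$.

In Section 3 we attach two functions to $F$. The function $h(y)=\Im F(iy)/y$ increases as $y\downarrow0$, as in the Julia--Wolff--Carath\'eodory theorem. The function $a(y)$ dominates $y|F''(iy)|/2$ and is controlled by the increments of $h$. For bounded $h$, estimates of this kind are familiar from Ahern and Clark \cite{ac}.

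Section 4 proves the Main Theorem through the implications
$$
\begin{matrix}
\int_0^1|T''(re^{i\pi\psi})|\,dr\le C\\[2pt]
\Uparrow\\[2pt]
\int_0^1\frac{|F''|}{p\,|F'|}(\Gamma(y))\,dy\le C\\[2pt]
\Uparrow\\[2pt]
\int_0^1\frac{a(y)}{h(y)^{5/4}}\frac{dy}y\le C .
\end{matrix}
$$
The curve $\Gamma$ may be very tangential to the boundary. The key step is the bound $|F'(\Gamma(y))|\gtrsim h(y)^{1/4}$, which holds regardless. Section 5 contains the proofs of Theorems \ref{ae} and \ref{inf} and of Corollary \ref{julia}.

Until the end of Section 4, constants depend only on $\kappa$. Standard facts of potential theory are taken from \cite{ransford}.

\section{Preparation I}

\subsection{Good Arcs}

Put $f=2\,\partial g/\partial z$. Consider a gradient line along which $g$ decreases to $0$. A \emph{tail} is its part in a set $\{g<t_0\}$.

\begin{lemma}\label{tail}
Suppose the radius in the direction $e^{i\pi\psi}$ lies in $H$. Then $\psi$ is good if and only if some tail $\gamma\subset\bC$ of $\gamma_\psi$ satisfies
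\begin{equation}\label{acc}
\int_\gamma\frac{|f'|}{|f|^2}\,|dz|<\infty .
\end{equation}
A gradient line with this property lands at a finite point. The property is preserved if $g$ is multiplied by a positive constant, or is transplanted by a map that is analytic and univalent near the landing point.
\end{lemma}

\begin{proof}
Parametrize the line by $t=g$. Then $\dot z=1/f$, and the integral \eqref{acc} equals $\int_0^{t_0}|\ddot z|\,dt$. If it is finite, then $\dot z$ is bounded and $z(t)$ converges. The invariance follows from $(\phi\circ z)^{\cdot\cdot}=\phi''\dot z^2+\phi'\ddot z$.

On $\gamma_\psi$ we have $z=T(\zeta)$ with $\zeta=e^{-t+i\pi\psi}$. Hence $\dot z=-\zeta T'$ and $\ddot z=\zeta T'+\zeta^2T''$. Each of \eqref{good} and \eqref{acc} makes $T'$ bounded near the end of the radius, so each implies the other.
\end{proof}

\subsection{Green's Function near a Thick Boundary Point}

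The function $g$ extends to a non-negative subharmonic function on $\overline\bC\setminus\{z_0\}$ with $\Delta g=2\pi\omega$. The extension vanishes on $E$ outside a polar set. The next estimate is standard; we include the proof because \eqref{cdc} is assumed at one point only.

\begin{lemma}\label{thick}
Let $x\in E$ and $z_0\notin\overline B(x,R)$, and suppose \eqref{cdc} holds at $x$ for $0<r\le R$. Then $g(z)\to0$ as $z\to x$, and
$$\max_{\overline B(x,r)}g\le C\,\omega(B(x,2r)),\qquad 0<r\le R/2 .$$
\end{lemma}

\begin{proof}
Let $M(r)$ be the maximum of $g$ on $\overline B(x,r)$, and $N(r)$ its mean on the boundary circle. Poisson's inequality gives $M(r)\le3N(2r)$.

Let $A>2$ and $2Ar\le R$. Put $E_r=E\cap\overline B(x,r)$, let $\mu_r$ be its equilibrium measure, and set
$$g_r(z)=\int\log|z-\zeta|\,d\mu_r(\zeta)-\log\capa E_r\ \ge0 .$$
Then $g_r\le\log(2/\kappa)$ on $\overline B(x,r)$, and $g_r\ge\log(A-1)$ on $|z-x|=Ar$. By the extended maximum principle in $B(x,Ar)\setminus E_r$,
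$$g\le M(Ar)\,g_r/\log(A-1) .$$
The same inequality holds on $E_r$ outside a polar set. Therefore
$$N(r)\le\frac{3\log(2/\kappa)}{\log(A-1)}\,N(2Ar) .$$
Fix $A$ so that the fraction is at most $\frac12$. Then $N(r/2A)\le N(r)/2$ for $r\le R$, so $N(r)$ and $M(r)$ tend to $0$. By Jensen's formula,
$$\tfrac12N(r)\le N(r)-N(r/2A)=\int_{r/2A}^r\omega(B(x,s))\frac{ds}s\le\log(2A)\,\omega(B(x,r)) .$$
Combine this with $M(r)\le 3N(2r)$.
\end{proof}

\subsection{The Half-Plane Representation of $G$}

From here through Section 4.3 we use the normalization
\begin{equation}\label{norm}
z_0=0,\qquad\bD\subset\Omega,\qquad1\in E,\qquad\eqref{cdc}\text{ holds at }x=1\text{ for }0<r\le\tfrac12 .
\end{equation}
Section 3 is independent of it. With $\tau$ the Robin constant,
\begin{equation}\label{green}
g(z)=\tau-\log|z|+\int\log|1-z/\zeta|\,d\omega(\zeta),
\end{equation}
and $|\zeta|\ge1$ on the support of $\omega$. For $w=u+iy\in\bC_+$ and $z=e^{iw}$ define
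$$F(w)=w+i\tau+i\int\log(1-z/\zeta)\,d\omega(\zeta) .$$
Then $G(z)=e^{iF(w)}$, and $\Im F(w)=g(z)\ge-\log|z|=y$. Differentiation gives
\begin{equation}\label{Fprime}
F'(w)=\int\frac{\zeta}{\zeta-z}\,d\omega,\qquad
p(w)=\Re F'(w)=\frac12+\frac12\int\frac{|\zeta|^2-|z|^2}{|\zeta-z|^2}\,d\omega\ge\frac12 .
\end{equation}
Both $F$ and $iF'$ map $\bC_+$ into itself. The Schwarz--Pick lemma yields
\begin{equation}\label{SP}
y\,|F'(w)|\le\Im F(w),\qquad y\,|F''(w)|\le p(w) .
\end{equation}
Put $v(y)=\Im F(iy)=g(e^{-y})$, so that $v'(y)=p(iy)$. By Harnack's inequality $v(y)/y$ is non-increasing.

\begin{prop}\label{growth}
There is $c=c(\kappa)\in(0,1]$ such that $v(1)\le1/c$ and
\begin{equation}\label{cp}
y\,p(iy)\ge c\,v(y),\qquad0<y\le1 .
\end{equation}
Consequently
\begin{equation}\label{holder}
v(y')\le(y'/y)^c\,v(y),\qquad 0<y'\le y\le1 .
\end{equation}
\end{prop}

\begin{proof}
Let $y\le\frac14$. Lemma \ref{thick} gives $v(y)\le C\omega(B(1,2y))$. For $\zeta\in E\cap B(1,2y)$ we have $|\zeta-e^{-y}|\le3y$ and $|\zeta|^2-e^{-2y}\ge y$. So \eqref{Fprime} gives $y\,p(iy)\ge\omega(B(1,2y))/18$.

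For $\frac14\le y\le1$ we have $v(y)\le4v(\frac14)\le4C$ and $y\,p(iy)\ge\frac18$. This proves \eqref{cp} and the bound on $v(1)$. Integrating $v'/v\ge c/y$ gives \eqref{holder}.
\end{proof}

\subsection{The Arc Landing at $1$}

By \eqref{SP} and \eqref{cp} we have $|F'(iy)|\le v'(y)/c$ for $y\le1$, and $v(y)\to0$ as $y\to0$. Hence $F(iy)$ has a real limit $\pi\psi$, and
\begin{equation}\label{cone}
|\Re F(iy)-\pi\psi|\le v(y)/c,\qquad0<y\le1 .
\end{equation}
On each horizontal line, $\Re F$ increases with slope $p\ge\frac12$. So for each $y>0$ there is exactly one point $\Gamma(y)=u(y)+iy$ with $\Re F(\Gamma(y))=\pi\psi$. It depends smoothly on $y$, and
\begin{equation}\label{ubound}
|u(y)|\le2v(y)/c,\qquad0<y\le1 .
\end{equation}
Write $F(\Gamma(y))=\pi\psi+it(y)$. Then $\Gamma'=it'/F'$ and $\Im\Gamma'=1$, so that
\begin{equation}\label{speed}
t'=\frac{|F'|^2}{p},\qquad|\Gamma'|=\frac{|F'|}{p} .
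\end{equation}

\begin{prop}\label{arc}
The curve $e^{i\Gamma(y)}$, $0<y<\infty$, is the central arc $\gamma_\psi$. It lies in $\bD$ and lands at $1$, and the whole radius in the direction $e^{i\pi\psi}$ lies in $H$.
\end{prop}

\begin{proof}
By \eqref{ubound}, $e^{i\Gamma(y)}\to1$ as $y\to0$. Then $t(y)\to0$ by Lemma \ref{thick}. As $y\to\infty$ the curve tends to the pole and $t(y)\to\infty$. Thus $G$ maps the curve bijectively onto the radius, and $G'\neq0$ on the curve by \eqref{Fprime}.
\end{proof}

\section{Preparation II}

\subsection{The Functions $h$ and $a$}

In this section $F$ is any analytic map of $\bC_+$ into itself, with Herglotz representation
$$F(w)=b_0+b_1w+\int_\bR\Big(\frac1{\xi-w}-\frac\xi{1+\xi^2}\Big)\,d\sigma(\xi),\qquad b_0\in\bR,\ b_1\ge0 .$$
Define
$$h(y)=\frac{\Im F(iy)}y=b_1+\int\frac{d\sigma(\xi)}{\xi^2+y^2},\qquad a(y)=y\int\frac{d\sigma(\xi)}{|\xi-iy|^3} .$$

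\begin{lemma}\label{sum}
$\displaystyle\int_0^1\frac{a(y)}{h(y)^{5/4}}\,\frac{dy}y\le40\,h(1)^{-1/4}$.
\end{lemma}

\begin{proof}
Let $\varrho=|\xi-iy|$. For $y\le s\le y+\varrho$ we have $\xi^2+s^2\le4\varrho^2$. Hence $\varrho^{-3}\le16\int_y^\infty(\xi^2+s^2)^{-2}ds$. Integration against $\sigma$ gives
$$\frac{a(y)}y\le8\int_y^\infty\frac{-h'(s)}s\,ds .$$
Since $h$ is non-increasing, Fubini's theorem bounds the integral in the lemma by
$$8\int_0^1\frac{-h'(s)}{h(s)^{5/4}}\,ds+\frac8{h(1)^{5/4}}\int_1^\infty\big(-h'(s)\big)\,ds\le(32+8)\,h(1)^{-1/4} .\qedhere$$
\end{proof}

\subsection{Scales where $F$ is Almost Linear}

For $A\ge1$ consider the convex set
$$S_A(y)=\{w:\ |w-iy|\le A\min(y,\Im w)\},$$
and put $\varepsilon_A=\frac14(1+A)^{-4}$.

\begin{lemma}\label{flat}
If $a(y)\le\varepsilon_Ah(y)$, then for $w\in S_A(y)$
$$\Re F'(w)\ge\frac{h(y)}2,\qquad\frac{y\,|F''(w)|}{\Re F'(w)}\le4(1+A)^3\,\frac{a(y)}{h(y)} .$$
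\end{lemma}

\begin{proof}
For $w\in S_A(y)$ and real $\xi$ we have $|\xi-iy|\le(1+A)|\xi-w|$. As $F''(w)=2\int(\xi-w)^{-3}d\sigma$, it follows that
$$y\,|F''(w)|\le2(1+A)^3a(y) .$$
Next,
$$F'(iy)-h(y)=\int\frac{2iy\,d\sigma(\xi)}{(\xi-iy)^2(\xi+iy)}$$
has modulus at most $2a(y)$. Integrating $F''$ from $iy$ to $w$, we obtain
$$|F'(w)-h(y)|\le2(1+A)^4a(y)\le h(y)/2 .\qedhere$$
\end{proof}

\section{Integral Estimates}

We return to \eqref{norm} and to the function $F$ of Section 2. Thus $h(y)=v(y)/y\ge1$.

\begin{theor}\label{core}
Under \eqref{norm}, the direction $\psi$ of Proposition \ref{arc} satisfies
$$\int_0^1|T''(re^{i\pi\psi})|\,dr\le C(\kappa) .$$
\end{theor}

\subsection{First Reduction}

\begin{prop}\label{red1}
We have
$$\int_0^1|T''(re^{i\pi\psi})|\,dr\le C(1+J),\qquad\text{where}\quad J=\int_0^1\frac{|F''|}{p\,|F'|}(\Gamma(y))\,dy .$$
\end{prop}

\begin{proof}
From $T(e^{iF(w)})=e^{iw}$ we get $T'(e^{iF})=q/F'$ with $q=e^{i(w-F)}$. By \eqref{green}, $|q|=|z|e^{g(z)}\le2e^\tau$. Also by \eqref{green},
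$$\tau\le\tau+1+\log(1-e^{-1})\le v(1)\le1/c .$$
The integral to be estimated is the variation of $q/F'$ along $\Gamma$. Since $q'=iq(1-F')$, it is bounded, in view of \eqref{speed}, by
$$2e^{1/c}\int_0^\infty\Big(\frac{|1-F'|}p+\frac{|F''|}{p\,|F'|}\Big)(\Gamma(y))\,dy .$$

For $y\ge1$, formula \eqref{Fprime} gives $|1-F'|\le2e^{-y}$ and $|F''|\le3e^{-y}$. There the integrand is at most $16e^{-y}$.

For $y\le1$ the second term contributes $J$. Since $\Re F'\ge\frac12$, we have $|1-F'|\le|F'|\le2|F'|^2$. So the first term is at most $2t'(y)$, and it contributes at most $2t(1)\le2(\tau+1+\log2)$.
\end{proof}

\subsection{Second Reduction}

\begin{prop}\label{red2}
For $0<y\le1$,
$$\frac{y\,|F''(\Gamma(y))|}{p(\Gamma(y))}\le C\,\frac{a(y)}{h(y)} .$$
\end{prop}

\begin{proof}
Let $A=4/c$. By \eqref{SP} the left side is at most $1$, which settles the case $a(y)>\varepsilon_Ah(y)$.

Otherwise Lemma \ref{flat} applies on the horizontal segment from $-Ay+iy$ to $Ay+iy$. There $p\ge h(y)/2$. On each half of the segment, $\Re F$ therefore increases by at least $Ayh(y)/2=2v(y)/c$. By \eqref{cone} the segment contains $\Gamma(y)$, and the second estimate of Lemma \ref{flat} gives the claim.
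\end{proof}

\subsection{Estimating $|F'|$ from below}

We play two inequalities against each other. If $\Gamma(y)$ is close to $iy$, then $|F'|$ is large by Harnack's inequality. If it is far away, then $\Gamma$ has been moving almost horizontally. Since $\Re F'\ge\frac12$, this also forces $|F'|$ to be large.

\begin{prop}\label{lower}
For $0<y\le1$,
$$|F'(\Gamma(y))|\ge\frac c{14}\,h(y)^{1/4} .$$
\end{prop}

\begin{proof}
Write $\Phi(y)=|F'(\Gamma(y))|\ge\frac12$ and $s=1+|u(y)|/y$. For real $\xi$ we have $|\xi-\Gamma(y)|\le s\,|\xi-iy|$. The Poisson representation of the positive harmonic function $p$, together with \eqref{cp}, gives
\begin{equation}\label{one}
\Phi(y)\ge p(\Gamma(y))\ge\frac{p(iy)}{s^2}\ge\frac{c\,h(y)}{s^2} .
\end{equation}

By \eqref{speed} and \eqref{SP},
$$|(\log\Phi)'(y)|\le\frac{|F''|\,|\Gamma'|}{|F'|}=\frac{|F''|}p\le\frac1y .$$
Hence $y\Phi(y)$ is non-decreasing. Using \eqref{speed} and $p\ge\frac12$ we find
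$$|u'(\eta)|\le2\Phi(\eta)\le\frac{2y\,\Phi(y)}\eta,\qquad0<\eta\le y .$$
Choose $y'=y\,h(y)^{-1/c}$. By \eqref{holder} we have $v(y')\le v(y)/h(y)=y$, so \eqref{ubound} gives $|u(y')|\le2y/c$. Integrating $u'$ from $y'$ to $y$ yields
\begin{equation}\label{two}
s\le1+\frac2c+\frac2c\,\Phi(y)\log h(y)\le\frac{6\,\Phi(y)}c\big(1+\log h(y)\big)\le\frac{48\,\Phi(y)}c\,h(y)^{1/8} .
\end{equation}
Inserting \eqref{two} into \eqref{one} gives $\Phi(y)^3\ge c^3h(y)^{3/4}/48^2$. Finally, $48^2<14^3$.
\end{proof}

\subsection{Proof of the Main Theorem \ref{main}}

By Propositions \ref{red2} and \ref{lower} and Lemma \ref{sum},
$$J\le C\int_0^1\frac{a(y)}{h(y)^{5/4}}\frac{dy}y\le C .$$
With Proposition \ref{red1} this proves Theorem \ref{core}.

Part 2 of Theorem \ref{main} is Theorem \ref{core} after an affine change of variable. For part 1, send $(D,z_0,x)$ to $(\bD,0,1)$ by a M\"obius map. The image of $E$ is uniformly perfect, so \eqref{norm} holds for some $\kappa$. Theorem \ref{core} gives a good arc, and Lemma \ref{tail} carries it back. A pair $(D,x)$ always exists. For finite $z_0$ take the largest disc in $\Omega$ centred at $z_0$. For $z_0=\infty$ take the exterior of the smallest closed disc containing $E$.

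We turn to the converse. Taylor's formula along the radius reads
$$x-z_0-e^{i\pi\psi}T'(0)=e^{2i\pi\psi}\int_0^1(1-r)\,T''(re^{i\pi\psi})\,dr .$$
So \eqref{bound} implies $|T'(0)|\le(C+1)\dist(z_0,E)$ for every pole.

Suppose $\Omega$ contains a round annulus centred at a point of $E$. By scaling, let it be $\{1/L<|z|<L\}$ with $0\in E$, and assume $L\ge2$. Take $z_0=1$, so that $\dist(z_0,E)\le1$. The function
$$\log\frac{\sqrt{L|z|}}{2|z-1|}$$
is harmonic in the annulus apart from its pole at $1$, and it is non-positive on both boundary circles. It is therefore a minorant of $g$. Hence
$$\log|T'(0)|=\lim_{z\to1}\big(g(z)+\log|z-1|\big)\ge\log\big(\sqrt L/2\big) ,$$
and $L\le4(C+1)^2$. Since $\infty\in E$, a bound on these annuli is equivalent to uniform perfectness \cite{pom}.\qed

\section{The Set of Good Directions}

In this section $E$ is uniformly perfect, and constants may depend on $E$. We assume $z_0=\infty$. By Lemma \ref{tail}, the M\"obius map that achieves this can affect only the arcs landing at one point, which is harmless for our statements. By Lemma \ref{thick}, $g$ is continuous on $\bC$ and vanishes exactly on $E$. Write $d(z)=\dist(z,E)$.

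\subsection{Averaging over Directions}

Let $m$ be normalized Lebesgue measure on the directions. A central arc can be stopped only by a critical point, so $g$ decreases to $0$ on all but countably many arcs. In $\tilde\Omega$ the functions $g$ and $\pi\psi$ are conformal coordinates with length element $|f||dz|$. Therefore, for Borel $\phi\ge0$ and $t>0$,
\begin{equation}\label{fubini}
\int\!\!\int_{\gamma_\psi}\phi\,|dz|\,dm(\psi)=\frac1{2\pi}\int_{\tilde\Omega}\phi\,|f|\,dA,\qquad\int_{\tilde\Omega\cap\{g<t\}}|f|^2\,dA=2\pi t .
\end{equation}
Moreover, the arcs meeting a rectifiable curve $\Sigma\subset\Omega$ have measure at most $\frac1{2\pi}\int_\Sigma|f||dz|$.

By \eqref{fubini}, almost every arc has a tail of finite length and lands at a point $x(\psi)\in E$. For a regular value $t$, the point of $\gamma_\psi$ at level $t$ has distribution $\frac1{2\pi}\Delta(g-t)_+$. Letting $t\to0$, we see that $x(\psi)$ has distribution $\omega$. These facts go back to Brelot and Choquet \cite{bc}.

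Taking $\phi=1_W|f'|/|f|^2$ in \eqref{fubini} and using Lemma \ref{tail}, we obtain the following criterion.

\begin{lemma}\label{crit}
If $\int_W|f'/f|\,dA<\infty$, then almost every arc that has a tail in $W$ is good.
\end{lemma}

By Vitali's lemma we can cover $\{0<d\le\frac12\}$ by discs
$$Q=B(z_Q,d_Q/8),\qquad d_Q=d(z_Q)\le\tfrac12 ,$$
such that the discs $B(z_Q,d_Q/40)$ are disjoint. Let $x_Q\in E$ be nearest to $z_Q$. Among the $Q$ with $d_Q$ in a given interval $[y/2,y]$, the discs $B(x_Q,2d_Q)$ have bounded overlap. Put $g_Q=g(z_Q)$ and $\mu_Q=d_Q\sup_Q|f|$. Lemma \ref{thick} gives
\begin{equation}\label{gQ}
g_Q\le C\,\omega(B(x_Q,2d_Q)) .
\end{equation}

\begin{lemma}\label{whit}
$\displaystyle\int_Q|f'/f|\,dA\le C\,d_Q\log\frac{12\,g_Q}{\mu_Q}$.
\end{lemma}

\begin{proof}
On $B=B(z_Q,d_Q/2)$, Harnack's inequality gives $|f|\le2g/d\le12g_Q/d_Q$. So $k=\log\big(12g_Q/(d_Q|f|)\big)$ is non-negative and superharmonic in $B$, and $|\nabla k|=|f'/f|$. The inequality
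$$\int_Q|\nabla k|\,dA\le C\,d_Q\inf_Qk$$
holds for the Green and Poisson kernels of $B$, uniformly in the pole. By the Riesz representation it holds for $k$.
\end{proof}

\subsection{Proof of Theorem \ref{ae}: Real Sets}

Let $E\subset\bR$. On $\bC_+$ put $F(z)=i\int\log(z-\zeta)\,d\omega(\zeta)-i\log\capa E$. Then
$$\Im F=g,\qquad F'=if,\qquad\Re F'(z)=\int\frac{\Im z}{|z-\zeta|^2}\,d\omega(\zeta) ,$$
and the Herglotz measure of $F$ is $d\sigma=g(\xi)\,d\xi/\pi$. For $x\in E$ let $h_x$ and $a_x$ be the functions of Section 3 for $F(x+\cdot)$. For $y\le1$ we have $h_x(y)\ge g(x+i)\ge1/C$.

Fix $Q$ and write $x=x_Q$, $d=d_Q$. We claim that
\begin{equation}\label{claim}
\int_Q|f'/f|\,dA\le C\,d\,\frac{a_x(d)}{h_x(d)} .
\end{equation}
By symmetry assume $\Im z_Q\ge0$. By Harnack's inequality, $g_Q$ is comparable to $g(x+id)=d\,h_x(d)$. The formula for $\Re F'$ at $z_Q+id/16$, combined with \eqref{gQ}, shows that $\mu_Q\ge g_Q/C$. So by Lemma \ref{whit} the left side of \eqref{claim} is at most $Cd$. There are now three cases.
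\begin{enumerate}
\item $a_x(d)>\varepsilon_{16}h_x(d)$. Then \eqref{claim} follows at once.
\item $\Im z_Q<d/4$. Then $g\ge g_Q/3$ on the real interval of length $d/2$ centred at $\Re z_Q$. Hence $a_x(d)\ge h_x(d)/C$, and \eqref{claim} follows again.
\item $a_x(d)\le\varepsilon_{16}h_x(d)$ and $\Im z_Q\ge d/4$. Then $Q-x\subset S_{16}(d)$. Lemma \ref{flat} gives $|f'/f|\le Ca_x(d)/(d\,h_x(d))$ on $Q$, which implies \eqref{claim}.
\end{enumerate}

For $x'\in E\cap B(x,2d)$ and $d\le y\le2d$, the numbers $a_{x'}(y)$ and $h_{x'}(y)$ are comparable to $a_x(d)$ and $h_x(d)$. By \eqref{gQ} we have $d\le C\omega(B(x,2d))/h_x(d)$. Since $h_x(d)\ge1/C$, we deduce from \eqref{claim} that
$$\int_Q|f'/f|\,dA\le C\int_{B(x,2d)}\int_d^{2d}\frac{a_{x'}(y)}{h_{x'}(y)^{5/4}}\,\frac{dy}y\,d\omega(x') .$$
Sum over $Q$. Each pair $(x',y)$ occurs a bounded number of times, so the sum is finite by Lemma \ref{sum}. Lemma \ref{crit}, with $W=\bigcup Q$, completes the proof.\qed

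\subsection{Proof of Theorem \ref{ae}: Harmonic Measure of Small Dimension}

Fix $0<\alpha<\beta<1$. Let $X$ be the set of $x\in E$ with $\omega(B(x,r))\ge r^\alpha$ for all small $r$. Letting $\alpha\uparrow1$ along a sequence, it suffices to show that almost every arc landing in $X$ is good.

For $r=2^{-j}$ let $V_j$ be the closed $r$-neighbourhood of $\{x\in E:\omega(B(x,r))\ge r^\alpha\}$. A $2r$-separated subset of the latter set has at most $r^{-\alpha}$ points. So $V_j$ has area at most $9\pi r^{2-\alpha}$. By \eqref{fubini} and the Cauchy--Schwarz inequality, the mean length of $\gamma_\psi\cap V_j\cap\{g<r^\beta\}$ is at most $3r^{1+(\beta-\alpha)/2}$. By the Borel--Cantelli lemma, for almost every $\psi$ this length is less than $r$ for all large $j$.

Suppose also that $x(\psi)\in X$. For large $j$, the final piece of $\gamma_\psi$ of length $r$ lies in $V_j$, so it is not contained in $\{g<r^\beta\}$. Hence the tail in $\{g<r^\beta\}$ has length at most $r$. It follows that $d\le2g^{1/\beta}$ on some tail. By Harnack's inequality, every disc $Q$ meeting that tail satisfies
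$$g_Q\ge d_Q^{\,\beta}/3 .$$
Call such discs \emph{heavy}. By \eqref{gQ} and bounded overlap, at most $C2^{j\beta}$ heavy discs have $2^{-j-1}<d_Q\le2^{-j}$. Thus
\begin{equation}\label{heavy}
\sum_{Q\text{ heavy}}d_Q\log(1/d_Q)<\infty .
\end{equation}

If $\sup_Q|f|\le1$, the arcs meeting $\partial Q$ have measure at most $d_Q$. By \eqref{heavy}, almost every arc meets only finitely many heavy discs of this kind, and has a tail avoiding them. Let $W$ be the union of the other heavy discs. For these $\mu_Q\ge d_Q$ and $g_Q\le C$. So Lemma \ref{whit} and \eqref{heavy} give $\int_W|f'/f|\,dA<\infty$. Apply Lemma \ref{crit}.\qed

\subsection{Proof of Theorem \ref{inf}}

We localize the Main Theorem and then count the arcs that are lost at critical points.

Let $t>0$ be a regular value of $g$. The set $\{g>t\}$, which contains $\infty$, is connected by the maximum principle. Hence $\{g<t\}$ consists of finitely many, say $n=n(t)$, Jordan domains with analytic boundary. We call them \emph{pieces}.

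\begin{lemma}\label{weld}
For each piece $U$ there is a conformal map $\phi$ from a neighbourhood of $\overline U$ into $\bC$ with the following properties. The set $E_U=\phi(E\cap U)$ is uniformly perfect and has connected complement. On $\phi(U)$, Green's function of that complement with pole at $\infty$ equals $g\circ\phi^{-1}/\omega(U)$.
\end{lemma}

\begin{proof}
We use the familiar device of gluing a disc along an equipotential. The flux of $g$ across $\partial U$ is $2\pi\omega(U)>0$. So $Z=\exp(-(g+i\tilde g)/\omega(U))$ is single valued and univalent near $\partial U$, and it maps $\partial U$ onto a circle. Attach the interior of that circle to $\overline U$ by means of $Z$. The result is conformally a sphere. Uniformize it so that $Z=0$ goes to $\infty$, and let $\phi$ be the resulting map near $\overline U$.

The functions $g/\omega(U)$ on $U$ and $-\log|Z|$ on the attached disc fit together. They form a continuous function that vanishes on $E_U$, is positive and harmonic elsewhere, and has a logarithmic pole at $\infty$. By the maximum principle the complement of $E_U$ is connected, and this is its Green's function. Finally, $E\cap U$ is at positive distance from the rest of $E$ and $\phi$ is bi-Lipschitz on it, so \eqref{cdc} persists.
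\end{proof}

By Lemma \ref{tail}, each good arc for $E_U$ yields a gradient line of $g$ that starts on $\partial U$, lands on $E\cap U$, meets no critical point and satisfies \eqref{acc}. Followed upwards, this line either reaches the pole, and is then a good arc for $E$, or runs into a critical point.

Green's function $g-t$ of the $n$-connected domain $\{g>t\}$ has $n-1$ critical points, counted with multiplicity. A critical point of multiplicity $k$ emits $k+1\le2k$ descending lines. So at most $2(n-1)$ of our lines are lost. In particular, it suffices to find one set $E_U$ whose good arcs land at infinitely many points. We distinguish three cases.

\paragraph{Case 1: some $E_U$ lies on a line.} By part 1 of Theorem \ref{ae}, almost every arc for $E_U$ is good. Harmonic measure has no atoms, so these arcs have infinitely many landing points.

\paragraph{Case 2: some $E_U$ is connected.} Its complement is simply connected. Let $T$ be its Green's mapping with pole $\infty$, and $T_1$ the one with a finite pole $z_1$. By the Main Theorem, $T_1$ has a good arc landing at a point $x$ nearest to $z_1$. As $z_1$ varies, these points are dense in $\partial E_U$. It remains to show that $T$ also has a good arc landing at $x$.

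After rotations, the good radius of $T_1$ is $[0,1)$ and $T=T_1\circ M$, where $M$ is an automorphism of $\bD$ fixing $1$. Put $\rho=1-M'(1)(1-r)$. Then $\rho$ is real and $M(r)-\rho=O((1-r)^2)$. For $\rho$ near $1$, Koebe's distortion theorem gives
$$|T_1'|+(1-\rho)^2|T_1'''|\le C\,|T_1'(\rho)|=O(1)\quad\text{on }B(\rho,(1-\rho)/2) .$$
Hence $T_1'(M(r))=O(1)$ and $T_1''(M(r))=T_1''(\rho)+O(1)$. So $T''(r)$ is integrable near $r=1$, and $T(r)\to x$.

\paragraph{Case 3: no $E_U$, at any level, is connected or lies on a line.} Every piece meets $E$, so $n(t)$ does not decrease as $t\downarrow0$. If it were eventually constant, each $E\cap U$ would eventually be a decreasing intersection of continua, hence connected. Thus $n(t)\to\infty$.

Consider the points of $E_U$ that are farthest from some point of the plane. They cannot all lie on a line $\ell$. Indeed, take a point of $E_U$ off $\ell$, and move the centre far out along a normal to $\ell$ on the opposite side; then no farthest point lies on $\ell$. So there are at least three such points. By the Main Theorem each is the landing point of a good arc for $E_U$.

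The good arcs for $E$ therefore have at least $3n-2(n-1)=n+2$ landing points. Let $t\to0$.\qed

\subsection{Proof of Corollary \ref{julia}}

The Julia set $\mathcal J$ of a rational map of degree at least $2$ is uniformly perfect \cite{mdr,hinkkanen}. An annulus in a Fatou component $\Omega$ that separates $E$ also separates $\partial\Omega\subset\mathcal J$. So $E$ is uniformly perfect, and Theorem \ref{inf} applies.

Now let $P$ be a polynomial of degree $N\ge2$, which we may take to be monic. Harmonic measure at $\infty$ is $P$-invariant and ergodic, with entropy $\log N$; see \cite{brolin,pu}. Since $\capa\mathcal J=1$, its Lyapunov exponent is
$$\chi=\int\log|P'|\,d\omega=\log N+\sum_{P'(z)=0}g(z) .$$
If $\mathcal J$ is disconnected, some critical point escapes to infinity, and $\chi>\log N$. Ma\~n\'e's theorem \cite{mane} (see also \cite[Chapter 11]{pu}) states that the pointwise dimension of an ergodic invariant measure of positive entropy equals, almost everywhere, its entropy divided by its Lyapunov exponent. Thus
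$$\lim_{r\to0}\frac{\log\omega(B(x,r))}{\log r}=\frac{\log N}\chi<1\quad\text{for $\omega$-almost every }x ,$$
and part 2 of Theorem \ref{ae} applies.\qed

\end{document}
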